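\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mmu}{\mathcal{U}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\bs}{\setminus}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{ex}[thm]{Example}

\title{\bf Short proofs for $s$-almost $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
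Call a family of $k$-sets $s$-almost $t$-intersecting if every member shares at least $t$ elements with all but at most $s$ members. Liu, Wang and Yao determined the largest such families, and also the largest ones that are not $t$-intersecting. We give short proofs of their three theorems in the full ranges of parameters, and slightly enlarge one of the ranges. The first theorem is derived from the Erd\H{o}s--Ko--Rado theorem, without any Hilton--Milner type result. The proofs of the other two are self-contained.
\end{abstract}

\section{Introduction}

Throughout, $n$, $k$, $t$, $s$ are positive integers, $n\geq k>t$, and $\binom{X}{k}$ is the family of $k$-subsets of a set $X$. Our ground set is $[n]=\{1,\ldots,n\}$. Two sets are \textit{$t$-disjoint} if they have fewer than $t$ common elements. A family $\mf\subseteq\binom{[n]}{k}$ is \textit{$t$-intersecting} if it has no $t$-disjoint pair, and \textit{$s$-almost $t$-intersecting} if none of its members is $t$-disjoint from more than $s$ others. Equivalently, the subgraph that $\mf$ induces in the generalized Kneser graph has maximum degree $0$, or at most $s$, respectively.

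For $t=1$, the largest $s$-almost $t$-intersecting families were found by Gerbner et al.\ \cite{GLPPS} when $n$ is large. Those containing a disjoint pair were studied by Scott and Wilmer \cite{SW}, Alishahi and Taherkhani \cite{AT}, Frankl and Kupavskii \cite{FK}, and Taherkhani \cite{T}. Liu, Wang and Yao \cite{LWY} settled both problems for every $t$, and the three theorems below are theirs. Put
$$r=k-t,\qquad q=(t+1)(r+1).$$

\begin{thm}\label{thm1}
Assume $k\geq t+1$ and $n\geq q+3(r+1)s^{1/r}$. Every largest $s$-almost $t$-intersecting family in $\binom{[n]}{k}$ has the form $\{F\in\binom{[n]}{k}: X\subseteq F\}$ with $|X|=t$.
\end{thm}

When a $t$-disjoint pair is required, the answer involves the families
\begin{align*}
\mh(X,Y;k,t)&=\left\{F\in\tbinom{[n]}{k}: Y\subseteq F,\ |F\cap X|\geq t+1\right\},\\
\mm_1(X,Y,Z;t)&=\left\{F\in\tbinom{X}{t+1}: Z\subseteq F,\ |F\cap Y|\geq t\right\},\\
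\mm_2(X,Y,Z;t)&=\left\{F\in\tbinom{X}{t+1}: Z\subseteq F,\ Y\nsubseteq F\right\}.
\end{align*}

\begin{thm}\label{thm2}
Assume $k\geq t+2$ and $n\geq q^2+4(r+1)s^{1/(r-1)}$. Let $\mf\subseteq\binom{[n]}{k}$ be largest among the $s$-almost $t$-intersecting families that are not $t$-intersecting. Then, for some $X\in\binom{[n]}{k+1}$ and $Y\in\binom{X}{t}$,
$$\mf=\mh(X,Y;k,t)\cup\ma\cup\mb,$$
where $\ma$ consists of $s$ sets $F\in\binom{[n]}{k}$ with $F\cap X=Y$, and $\mb$ consists of $\min\{t,s\}$ sets $F\in\binom{X}{k}$ with $Y\nsubseteq F$.
\end{thm}

In \cite{LWY}, this is proved under the stronger hypothesis $n\geq 2q^2+6(r+1)s^{1/(r-1)}$.

\begin{thm}\label{thm3}
Assume $s\geq 7$ and $n\geq t+3$. An $s$-almost $t$-intersecting family in $\binom{[n]}{t+1}$ that is not $t$-intersecting has at most $2s+3$ members. The families attaining this bound are exactly the following.
\begin{enumerate}[\normalfont(i)]
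\item $\mm_1(X,Y,Z;t)$, where $n\geq t+s+2$, $X\in\binom{[n]}{t+s+2}$, $Y\in\binom{X}{t+1}$ and $Z\in\binom{Y}{t-1}$.
\item $\mm_2(X,Y,Z;t)$, where $t\geq s$, $X\in\binom{[n]}{t+3}$, $Y\in\binom{X}{2}$ and $Z\in\binom{X\bs Y}{t-s}$.
\end{enumerate}
\end{thm}

The only earlier proofs known to us for general $t$ are those in \cite{LWY}. They quote the Hilton--Milner theorem for all $t$ in its exact range, due to Ahlswede and Khachatrian \cite{AK}, and F\"uredi's threshold version of the skew Bollob\'as theorem \cite{Fu}. We dispense with the former, and obtain what is needed from the latter by expanding one determinant. The simplifications are as follows.

For Theorem \ref{thm1}, we shift into a $q$-set that contains a $t$-disjoint pair. Such shifts cannot produce a trace of size $t$, and this alone gives the required loss. The argument covers all $k\geq t+1$ at once.

For Theorem \ref{thm2}, we keep the plan of \cite{LWY}, which is to find two $t$-covers of size $t+1$ and then bound the members that miss their intersection. One extremal choice replaces the weighted enumeration of all minimal covers, and neither the covering number nor the case $k=t+2$ needs separate treatment. We finish by counting the sets absent from $\mh(X,Y;k,t)$, which removes most of the computation.

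For Theorem \ref{thm3}, a single degree count yields the bound and both extremal families.

Section \ref{sec2} contains the common tools. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} treat the three theorems in turn, and Section \ref{sec6} verifies the numerical estimates.

\section{Preliminaries}\label{sec2}

Set
$$\beta=\binom{2r+2}{r+1},\qquad N_j=\binom{n-t-j}{r-j}\quad(0\leq j\leq r).$$
Thus $N_j$ counts the $k$-subsets of $[n]$ that contain a given $(t+j)$-set. Following \cite{FK,LWY}, we split a family $\mf$ into $\md(\mf)$, the members that are $t$-disjoint from some member of $\mf$, and $\mi(\mf)=\mf\bs\md(\mf)$.

The exact Erd\H{o}s--Ko--Rado theorem is used in Section \ref{sec3} only.

\begin{thm}[\cite{EKR,Fr78,W}]\label{ekr}
Let $\ell>t$ and $m\geq(t+1)(\ell-t+1)$. A $t$-intersecting family in $\binom{[m]}{\ell}$ has at most $\binom{m-t}{\ell-t}$ members. If $m>(t+1)(\ell-t+1)$, then equality holds only for the family of all $\ell$-sets containing some fixed $t$-set.
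\end{thm}

The next bound is \cite[Lemma 2.3]{LWY}. We prove it directly, by an explicit form of the exterior algebra method of Lov\'asz \cite{Lo} and F\"uredi \cite{Fu} that uses the polynomials of the classical Sylvester matrix.

\begin{lem}\label{rank}
If $\mf\subseteq\binom{[n]}{k}$ is $s$-almost $t$-intersecting, then $|\md(\mf)|\leq s\beta$.
\end{lem}

\begin{proof}
Write $p_F(x)=\prod_{a\in F}(x-a)\in\mathbb{Q}[x]$. For $F,G\in\mf$, let $f_1,\ldots,f_{2r+2}$ be the polynomials
$$p_F,\ xp_F,\ \ldots,\ x^rp_F,\qquad p_G,\ xp_G,\ \ldots,\ x^rp_G.$$
They are linearly dependent exactly when $p_F$ and $p_G$ have a non-zero common multiple of degree at most $k+r$. This means $|F\cup G|\leq k+r$, that is, $|F\cap G|\geq t$.

Put $M(F,G)=\det(f_i(z_j))$, where $z_1,\ldots,z_{2r+2}$ are indeterminates. If the $f_i$ are dependent, then $M(F,G)=0$. Otherwise, row operations give them distinct degrees $d_i$, and $\prod_i z_i^{d_i}$ has a non-zero coefficient in the determinant. Hence $M(F,G)\neq0$ if and only if $F$ and $G$ are $t$-disjoint.

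Laplace expansion along the first $r+1$ rows has the form $M(F,G)=\sum_{i=1}^{\beta}u_i(F)v_i(G)$. So the $\mf\times\mf$ matrix $M$ has rank at most $\beta$ over $\mathbb{Q}(z_1,\ldots,z_{2r+2})$. Choose at most $\beta$ rows spanning its row space. Together they have at most $s\beta$ non-zero entries, and every non-zero column of $M$ contains one of these. The non-zero columns are those indexed by $\md(\mf)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

For $x,y\in[n]$, the \textit{shift from $y$ to $x$} replaces each member $G$ of a family with $y\in G$ and $x\notin G$ by $(G\bs\{y\})\cup\{x\}$, unless that set is already a member. It preserves the size of the family and the property of being $t$-intersecting \cite{EKR,Fr87}. Passing to the traces of a shifted family is a standard device of Frankl \cite{Fr87}. Shifting and Theorem \ref{ekr} were also combined by Balogh and Mubayi \cite{BM} to study non-trivial families. Note that
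$$q-2k=(t-1)(r-1)\geq0.$$

\begin{lem}\label{shift}
Let $W\in\binom{[n]}{q}$. If $\mg\subseteq\binom{[n]}{k}$ is $t$-intersecting and $|G\cap W|\geq t+1$ for all $G\in\mg$, then $|\mg|\leq N_0-\binom{n-q}{r}$.
\end{lem}

\begin{proof}
A shift from $y\notin W$ to $x\in W$ preserves the hypotheses, and it increases $\sum_{G\in\mg}|G\cap W|$ whenever it changes $\mg$. We may therefore assume that all these shifts fix $\mg$.

Then the traces $G\cap W$, $G\in\mg$, form a $t$-intersecting family. If not, choose $F,G\in\mg$ with $|F\cap G\cap W|<t$ and, subject to this, with $|F\cap G|$ minimum. There is some $y\in(F\cap G)\bs W$. Since $|F\cup G|<2k\leq q$, there is also some $x\in W\bs(F\cup G)$. The members $(F\bs\{y\})\cup\{x\}$ and $G$ of $\mg$ contradict the choice.

By Theorem \ref{ekr}, for $1\leq j\leq r$ there are at most $\binom{q-t}{j}$ traces of size $t+j$. No other sizes occur, so Vandermonde's identity gives
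\[
|\mg|\leq\sum_{j=1}^{r}\binom{q-t}{j}\binom{n-q}{r-j}=N_0-\binom{n-q}{r}.\qedhere
\]
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm1}}}]
Let $\mf$ be a largest family, so that $|\mf|\geq N_0$. By Theorem \ref{ekr}, it suffices to show that $\mf$ is $t$-intersecting. Suppose that $A,B\in\mf$ are $t$-disjoint, and choose a $q$-set $W\supseteq A\cup B$. Each member of $\mi(\mf)$ has at least $2t-|A\cap B|\geq t+1$ elements in $A\cup B$. Hence Lemma \ref{shift} applies to the $t$-intersecting family $\mi(\mf)\cup\{A\}$. As $A\notin\mi(\mf)$, Lemmas \ref{rank} and \ref{num1} give
$$|\mf|=|\mi(\mf)|+|\md(\mf)|\leq N_0-\binom{n-q}{r}-1+s\beta<N_0,$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

A \textit{$t$-cover} of $\mf$ is a subset of $[n]$ that shares at least $t$ elements with every member of $\mf$. Estimates of the following shape are familiar from the $t$-cover method \cite{CLW,WL}, and the maximal set in the proof is the one used in spread approximations \cite{KZ}. What matters here is that the lemma applies to any subfamily of $\mi(\mf)$ and returns a cover of the whole of $\mf$.

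\begin{lem}\label{cover}
Let $\mf\subseteq\binom{[n]}{k}$ and $\emptyset\neq\mg\subseteq\mi(\mf)$. Then some member of $\mg$ contains a $t$-cover $T$ of $\mf$ such that, with $j=|T|-t$,
$$|\mg|\leq\binom{t+j}{t}(r+1)^jN_j.$$
\end{lem}

\begin{proof}
Let $d(S)$ be the number of members of $\mg$ containing $S$, and let $\Delta>0$ be the maximum of $d$ over the $t$-sets. Choose $T$ maximal under inclusion subject to
$$|T|\geq t\quad\text{and}\quad (r+1)^{|T|-t}d(T)\geq\Delta.$$
Since $d(T)>0$, the set $T$ lies in a member of $\mg$.

Suppose $|F\cap T|<t$ for some $F\in\mf$, and take an $(r+1)$-set $R\subseteq F\bs T$. Every member of $\mg$ meets $R$, because $|F\bs R|=t-1$. So $(r+1)d(T\cup\{x\})\geq d(T)$ for some $x\in R$, contrary to maximality. Thus $T$ is a $t$-cover of $\mf$. In particular, every member of $\mg$ contains a $t$-subset of $T$, whence $|\mg|\leq\binom{t+j}{t}\Delta$. Finally, $\Delta\leq(r+1)^jd(T)\leq(r+1)^jN_j$.
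\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm2}}}]
Families of the form stated in the theorem exist by Lemma \ref{num2} (i). Their $t$-disjoint pairs are exactly those with one set in $\ma$ and the other in $\mb$, so they are $s$-almost $t$-intersecting but not $t$-intersecting. Let $h$ be the size of $\mh(X,Y;k,t)$ for $X\in\binom{[n]}{k+1}$ and $Y\in\binom{X}{t}$. Then
\begin{equation}\label{lower}
|\mf|\geq h+s+\min\{t,s\}.
\end{equation}

\begin{cl}
$\mf$ has at least two $t$-covers of size $t+1$.
\end{cl}

\begin{proof}
There is no $t$-cover of size $t$, as $\mf$ is not $t$-intersecting. Let $\mg$ consist of the members of $\mi(\mf)$ that contain no $t$-cover of $\mf$ of size $t+1$. If $\mg\neq\emptyset$, then $j\geq2$ in Lemma \ref{cover}. So $|\mg|\leq\frac34q^2N_2$ by Lemma \ref{num2} (ii). If the claim fails, then Lemmas \ref{rank} and \ref{num2} (iii) yield
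$$|\mf|\leq N_1+\tfrac34q^2N_2+s\beta\leq(r+1)N_1-\tfrac14q^2N_2\leq(r+1)N_1-\tbinom{r+1}{2}N_2\leq h,$$
where the last step is inclusion--exclusion. This contradicts (\ref{lower}).
\end{proof}

Let $T_1$ and $T_2$ be two such covers. Adding a $k$-set that contains $T_1$ creates no $t$-disjoint pair, so all these sets already belong to $\mf$. One of them meets $T_2$ only in $T_1\cap T_2$, since $n\geq k+t+1$. Hence $Y=T_1\cap T_2$ has size $t$. Write $T_i=Y\cup\{x_i\}$ and
$$\mb=\{F\in\mf: Y\nsubseteq F\}.$$
Each member of $\mb$ contains $x_1$, $x_2$ and exactly $t-1$ elements of $Y$, so $\mb$ is $t$-intersecting. A $t$-disjoint pair in $\mf$ therefore consists of some $A\supseteq Y$ and some $B\in\mb$. Fix such a pair and put $X=Y\cup B$. Then $|X|=k+1$ and $A\cap X=Y$. With $\mh=\mh(X,Y;k,t)$ and $\ma=\{F\in\mf:F\cap X=Y\}$, we have
\begin{equation}\label{count}
|\mf|=h-|\mh\bs\mf|+|\ma|+|\mb|.
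\end{equation}

All members of $\ma$ are $t$-disjoint from $B$. A member of $\mb$ that is not $t$-disjoint from $A$ contains $x_1$, $x_2$, $t-1$ elements of $Y$ and an element of $A\bs X$. These $t+2$ elements can be chosen in $tr$ ways. Thus
\begin{equation}\label{AB}
|\ma|\leq s,\qquad|\mb|\leq s+trN_2.
\end{equation}

Suppose that some $C\in\mb$ is not contained in $X$. As $|C\bs Y|=|X\bs Y|=r+1$, there is an element $b\in X\bs(Y\cup C)$. At least $N_1-(r+1)N_2$ sets of size $k$ contain $Y\cup\{b\}$ and avoid $C\bs Y$. They all lie in $\mh$ and are $t$-disjoint from $C$, so at most $s$ of them lie in $\mf$. By Lemma \ref{num2} (iii) and (\ref{AB}),
$$|\mh\bs\mf|\geq N_1-(r+1)N_2-s\geq t(r+1)N_2+s\geq|\mb|.$$
Now (\ref{count}) gives $|\mf|\leq h+s$, contrary to (\ref{lower}).

Consequently, every member of $\mb$ is $X\bs\{y\}$ for some $y\in Y$, and is $t$-disjoint from $A$. So $|\mb|\leq\min\{t,s\}$. Comparing (\ref{lower}) with (\ref{count}), we obtain $\mh\subseteq\mf$, $|\ma|=s$ and $|\mb|=\min\{t,s\}$.
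\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We first check the two constructions.

\begin{ex}\label{book}
In Theorem \ref{thm3}, apply the map $F\mapsto F\bs Z$ in case {\normalfont(i)}, and $F\mapsto X\bs F$ in case {\normalfont(ii)}. The image consists of all pairs in the $(s+3)$-set $X\bs Z$ that meet a fixed pair. Two members are $t$-disjoint exactly when their images are disjoint. So both families have $2s+3$ members, and are $s$-almost $t$-intersecting but not $t$-intersecting.
\end{ex}

Call two $(t+1)$-sets \textit{neighbours} if they have exactly $t$ common elements. As in \cite{LWY}, we start from the common neighbours $F$ of a $t$-disjoint pair $A,B$. They satisfy $t+1\geq2t-|F\cap A\cap B|$. Hence they exist only if $|A\cap B|=t-1$, and then they are the four sets
\begin{equation}\label{four}
(A\cap B)\cup\{a,b\},\qquad a\in A\bs B,\quad b\in B\bs A.
\end{equation}

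\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm3}}}]
Let $\mf\subseteq\binom{[n]}{t+1}$ be $s$-almost $t$-intersecting but not $t$-intersecting, with $|\mf|\geq2s+3$. By Example \ref{book}, it suffices to show that $\mf$ is listed in (i) or (ii). Each member has at least $|\mf|-s-1\geq s+2\geq9$ neighbours in $\mf$.

No three members $A,B,E$ are pairwise $t$-disjoint. Indeed, if $c$ members are $t$-disjoint from both $A$ and $B$, then $|\mf|\leq2s-c+4$ by (\ref{four}). So $E$ would be the only such member. Each neighbour of $E$ in $\mf$ would then be a neighbour of $A$ or of $B$, and (\ref{four}) allows at most $8$ of these.

Fix a $t$-disjoint pair $A,B\in\mf$. It has at least three common neighbours in $\mf$. By (\ref{four}), the set $Z=A\cap B$ has size $t-1$, and two of these neighbours, say $A'$ and $B'$, are $t$-disjoint. Put $W=A\cup B$ and $Q=W\bs Z$, so that $|Q|=4$. Let $\mo$ consist of the six sets $Z\cup P$ with $P\in\binom{Q}{2}$.

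By the second paragraph, each $F\in\mf\bs\mo$ is a neighbour of one of $A,B$ and of one of $A',B'$. These two sets are neighbours of each other, so $F$ contains their intersection or lies in their union. Thus $\mf\bs\mo$ splits into eight \textit{classes} of two types:
$$\mmu_a=\mf\cap\{Z\cup\{a,m\}:m\in[n]\bs W\},\qquad\mv_a=\mf\cap\{W\bs\{a,m\}:m\in Z\}\qquad(a\in Q).$$
The neighbours of a member outside its own class can be read off from these formulas.
\begin{enumerate}[(a)]
\item In $\mo$, they are the three sets containing $a$ for a member of $\mmu_a$, and the three sets avoiding $a$ for a member of $\mv_a$.
\item In another class of the same type, the only possible neighbour is the set with the same $m$. In a class of the other type there is none.
\end{enumerate}
By (a), the members of a class are all $t$-disjoint from $A$, or all $t$-disjoint from $B$. Since $A$ and $B$ are themselves $t$-disjoint, every class has at most $s-1$ members, and $|\mf\bs\mo|\leq2s-2$.

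As $|\mf|>6$, some type has exactly $p$ non-empty classes with $1\leq p\leq4$. Counting the neighbours of any member of any such class $\mc$, we get
\begin{equation}\label{degree}
s+2\leq|\mf|-s-1\leq(|\mc|-1)+(p-1)+3.
\end{equation}
So $|\mc|\geq s+1-p$. This rules out $p=1$. It also rules out $p=3$ and $p=4$, for which $p(s+1-p)>2s-2$. Hence $p=2$, both classes have $s-1$ members, and equality holds throughout (\ref{degree}). In particular, $|\mf|=2s+3$.

Let $a,b\in Q$ index the two classes. Equality in (\ref{degree}) shows that both use the same $(s-1)$-set $M$ of elements $m$, and that the five sets of $\mo$ given for them by (a) lie in $\mf$. This accounts for all $2s+3$ members. According to the type, we obtain
\[
\mf=\mm_1(W\cup M,\,Z\cup\{a,b\},\,Z;t)\quad\text{or}\quad\mf=\mm_2(W,\,\{a,b\},\,Z\bs M;t).
\]
In the first case $|W\cup M|=t+s+2$, and in the second $|Z\bs M|=t-s$, as required.
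\end{proof}

\section{Inequalities for binomial coefficients}\label{sec6}

If $\lambda\geq1$ and $x\geq\lambda y$, then $x-i\geq\lambda(y-i)$ for all $i\geq0$. Hence, for such real numbers and any integer $0\leq j\leq y$,
\begin{equation}\label{scale}
\binom{x}{j}\geq\lambda^j\binom{y}{j}.
\end{equation}

\begin{lem}\label{num1}
If $n\geq q+3(r+1)s^{1/r}$, then $\binom{n-q}{r}\geq s\beta$.
\end{lem}

\begin{proof}
By (\ref{scale}) with $\lambda=\frac32s^{1/r}$, we have $\binom{n-q}{r}\geq\frac32s\binom{2r+2}{r}\geq\frac{r+2}{r+1}s\binom{2r+2}{r}=s\beta$.
\end{proof}

\begin{lem}\label{num2}
If $r\geq2$ and $n\geq q^2+4(r+1)s^{1/(r-1)}$, then
\begin{enumerate}[\normalfont(i)]
\item $\binom{n-k-1}{r}\geq s$;
\item $\binom{t+j}{t}(r+1)^jN_j\leq\frac34q^2N_2$ for $2\leq j\leq r$;
\item $rN_1\geq q^2N_2+s\beta$, and in particular $N_1\geq qN_2+2s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $n-k-1\geq rs^{1/r}$, this follows from (\ref{scale}).

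(ii) For $j=2$, use $\binom{t+2}{2}\leq\frac34(t+1)^2$. Passing from $j$ to $j+1$ multiplies the left side by
$$\frac{t+j+1}{j+1}\cdot\frac{(r+1)(r-j)}{n-t-j}\leq\frac{qr}{q^2-q}\leq1.$$

(iii) Put $u=4(r+1)s^{1/(r-1)}$. From $q^2\geq r(t+1)$ and $N_2\geq\binom{u-1}{r-2}$, we get
$$rN_1=\frac{r(n-t-1)}{r-1}N_2\geq\frac{r(q^2-t-1)}{r-1}N_2+\frac{ru}{r-1}N_2\geq q^2N_2+r\binom{u}{r-1}.$$
By (\ref{scale}) with $\lambda=2s^{1/(r-1)}$,
$$r\binom{u}{r-1}\geq4s\binom{2r+2}{r-1}\geq\frac{(r+2)(r+3)}{r(r+1)}\,s\binom{2r+2}{r-1}=s\beta.$$
The second assertion follows because $q\geq r$ and $\beta\geq2r$.
\end{proof}

\end{document}
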